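\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SLK}{\ensuremath{\mathrm{SLK}}}
\newcommand{\SLKP}{\ensuremath{\mathrm{SLK}^{\mathrm P}}}
\newcommand{\ATLS}{\ensuremath{\mathrm{ATL}^*}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXP}}}
\newcommand{\PNEXP}{\ensuremath{\mathrm{P}^{\mathrm{NEXP}}}}
\newcommand{\AEXP}{\ensuremath{\mathrm{AEXP}(\mathit{poly})}}
\newcommand{\SigE}[1]{\Sigma^{\mathrm E}_{#1}}
\newcommand{\PiE}[1]{\Pi^{\mathrm E}_{#1}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\A}{\mathsf A}
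\newcommand{\E}{\mathsf E}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{\bf The Exact Cost of Strategy Quantifiers in Succinct Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of model checking strategic abilities in succinctly represented systems under uniform memoryless strategies. He, Mittelmann, Murano and Thielscher proved $\AEXP$-completeness for epistemic strategy logic and $\PNEXP$-completeness for ATL. In their reductions, the formula, the number of agents and the amount of hidden information all grow with the input. We show that strategy logic of alternation depth $k$ is $\PT^{\SigE{k}}$-complete for every $k\geq1$, where $\SigE{k}$ is the $k$th level of the weak exponential hierarchy. Hardness holds for a fixed sentence and a single agent with two actions and perfect information. The same systems give $\AEXP$-hardness when alternation is unbounded. For ATL, one agent, one hidden bit and the formula $\coal a\F p\to\coal a\F q$ suffice. We then prove two classifications with explicit criteria. Every set of $\ATLS$ modalities generates a logic that is in $\PSPACE$ or $\PNEXP$-complete, and every one-goal sentence is in $\PSPACE$ or complete for a level of the exponential hierarchy. Finally, subjective Coalition Logic over explicit systems is $\Delta^{\mathrm P}_2$-complete, which closes a gap in the known bounds.
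\end{abstract}

\section{Introduction}

Coalition Logic (CL), Alternating-time Temporal Logic (ATL) and Strategy Logic describe what groups of agents can enforce. Model checkers for these logics read programs over state variables, and such a program can have exponentially many states. The complexity relevant to these tools is therefore measured in the size of a succinct description. We work throughout with uniform memoryless strategies, in which an agent's action depends only on its current observation.

Succinct strategic model checking was studied by van der Hoek, Lomuscio and Wooldridge~\cite{HLW} under perfect information, and by Huang, Chen and Su~\cite{HCS} under imperfect information. Recently, He, Mittelmann, Murano and Thielscher~\cite{HMMT} showed that epistemic strategy logic $\SLK$~\cite{CLMM} and its extension $\SLKP$ with partial binding are $\AEXP$-complete. They also showed that ATL, $\ATLS$ and subjective CL are $\PNEXP$-complete.

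These results leave open where the difficulty comes from. The reductions in~\cite{HMMT} introduce an agent for each variable of a second-order Boolean formula, hide different variables from different agents, and produce specifications that grow with the instance. In applications, the specification is usually short and the agents are few. The results also leave open the complexity of the fragments that lie between ATL and full strategy logic.

We answer these questions, as summarised in Table~\ref{tab:results}. Our main result, Theorem~\ref{th:main}, determines the complexity at every alternation depth. Its lower bounds need only one agent, two actions and no hidden information, and at each finite depth they hold for one fixed sentence. Theorem~\ref{th:hidden} shows that a single hidden bit gives ATL its full complexity. Theorem~\ref{th:dichotomy} decides, for every choice of coalitions, objectives, semantics and numbers of actions, whether the resulting fragment of $\ATLS$ is in $\PSPACE$ or $\PNEXP$-complete. Theorem~\ref{th:onegoal} classifies individual one-goal sentences. Theorem~\ref{th:explicit} settles the one entry of~\cite[Table~1]{HMMT} whose bounds do not match.

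\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Logic & Bounds in~\cite{HMMT} & This paper\\
\hline
$\SLKP$, $\SLK$ & $\AEXP$-complete & hard for one agent with perfect information\\
\hline
Alternation depth $k$ & in $\AEXP$ & $\PT^{\SigE{k}}$-complete; hard for a fixed sentence\\
 & & and one agent with perfect information\\
\hline
ATL, $\ATLS$ & $\PNEXP$-complete & hard for a fixed formula, one agent\\
 & & and one hidden bit (none for $\ATLS$)\\
\hline
Any set of $\ATLS$ modalities & in $\PNEXP$ & in $\PSPACE$ or $\PNEXP$-complete\\
\hline
Any one-goal sentence & in $\AEXP$ & in $\PSPACE$, or $\SigE{j}$- or $\PiE{j}$-complete\\
\hline
Subjective CL, explicit systems & NP-hard, in $\Delta^{\mathrm P}_2$ & $\Delta^{\mathrm P}_2$-complete\\
\hline
\end{tabular}
\caption{Complexity of model checking. Systems are succinct except in the last row.}
\label{tab:results}
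\end{table}

Section~2 recalls the systems and complexity classes. Section~3 presents $\SLKP$ and its alternation depth, and Section~4 the fragments that we classify. Section~5 contains the theorems and their proofs. Section~6 compares them with earlier work, and Section~7 lists what remains open.

\section{Preliminaries}

We use the models of~\cite{HCS,HMMT}.

\begin{definition}
A \emph{transition system} $\mathcal I$ has finite sets of agents, states and initial states, and a labelling of states by atomic propositions. Each agent $a$ has a finite set $\mathit{Act}_a$ of actions and, at each state $s$, an observation $\obs_a(s)$ and a set of legal actions. A transition relation assigns successors to each state and legal joint action.
\end{definition}

We write $S$ for the set of reachable states, and $s\sim_a t$ if $s,t\in S$ and $\obs_a(s)=\obs_a(t)$. At reachable states we assume that each agent has a legal action, that its legal actions depend only on its observation, and that every legal joint action has a successor. The system is \emph{deterministic} if this successor is always unique. An \emph{explicit} system is given by listing its states and transitions.

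\begin{definition}
In a \emph{succinct} system, the states are the valuations of a set of Boolean variables, which also serve as atomic propositions. Each agent has a list of actions and observes a given subset of the variables. Boolean formulas specify the initial states, the legal actions and the transition relation.
\end{definition}

In~\cite{HMMT} the variables are distributed among the agents and an environment. Our reductions use only environment variables. A variable is \emph{hidden} if some agent does not observe it, and the system has \emph{perfect information} if no variable is hidden. A succinct system can be expanded into an explicit one in exponential time.

Exponential time means $2^{n^{O(1)}}$. The class $\SigE{k}$ consists of the languages decided in exponential time by alternating machines with $k$ blocks of choices, the first existential. Thus $\SigE{1}=\NEXP$. The complements form $\PiE{k}$, and allowing polynomially many blocks gives $\AEXP$. We have $\SigE{k}\cup\PiE{k}\subseteq\PT^{\SigE{k}}\subseteq\SigE{k+1}\cap\PiE{k+1}$. Exponentially many computations with the same block pattern, each of exponential length in the original input, can be merged block by block. Their conjunction or disjunction therefore stays in the same class. All reductions are polynomial-time many-one reductions.

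\section{Epistemic Strategy Logic and Alternation Depth}

The state and path formulas of $\SLKP$~\cite{HMMT} are
\begin{align*}
\varphi&::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathbf E_A\varphi\mid\mathbf C_A\varphi\mid\mathbf D_A\varphi\mid\E\psi,\\
\psi&::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\X\psi\mid\psi\U\psi.
\end{align*}
We use the usual abbreviations, including $\forall x$, $\A$, $\F$ and $\G$. Each strategy variable is quantified at most once, and a \emph{sentence} has no free variables.

A strategy is a map from $S$ to actions. It is \emph{uniform} for $a$ if it selects legal actions of $a$ and is constant on the classes of $\sim_a$. A state formula is evaluated at a state under a partial assignment of strategies to variables and agents.
\begin{itemize}
\item In $\exists x\,\varphi$, the variable ranges over the strategies that are uniform for every $a$ such that $(a,x)$ occurs in $\varphi$.
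\item The binding $(a,x)$ gives $a$ the strategy of $x$. The unbinding $(a,?)$ releases $a$.
\item The operators $\mathbf E_A$, $\mathbf C_A$ and $\mathbf D_A$ quantify universally over the states related to the current one by, respectively, $\bigcup_{a\in A}\sim_a$, its transitive closure, and $\bigcap_{a\in A}\sim_a$.
\item $\E\psi$ holds if $\psi$ holds, in the sense of LTL, on some path from the current state along which all bound agents follow their strategies.
\end{itemize}
The \emph{model-checking problem} asks whether a sentence holds at every initial state under the empty assignment. When we state the complexity of a fixed sentence, the only input is the system.

A state formula is \emph{closed} if it has no free variables and, within the formula, every path quantifier lies under a binding or unbinding of every agent. By induction, the truth of a closed formula does not depend on the assignment. As with the alternation number of~\cite{MMPV}, we restart the count of alternations at such subformulas.

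\begin{definition}
A \emph{chain} is a sequence $\beta_1,\dots,\beta_r$ of subformula occurrences of the form $\exists x\,\varphi$, each inside the previous one, such that
\begin{itemize}
\item an odd number of negations lies between consecutive members, and
\item no closed proper subformula of $\beta_1$ contains or equals $\beta_r$.
\end{itemize}
The \emph{alternation depth} of a sentence is the greatest length of a chain in it.
\end{definition}

A prenex sentence with $k$ quantifier blocks has depth at most $k$. Bounding the depth bounds neither the number of quantifiers nor the nesting of closed subformulas.

\section{Syntactic Fragments of $\SLKP$}

\paragraph{$\SLK$.} Here systems are deterministic, unbinding is not allowed, and all agents are bound wherever a temporal operator is evaluated. There is then a unique path, and we omit path quantifiers.

\paragraph{One-goal sentences.} These have the form $\wp\,(a_1,x_1)\cdots(a_n,x_n)\,\A\psi$, where $\wp$ is a quantifier prefix on $x_1,\dots,x_n$, the agents are distinct, and $\psi$ is an LTL formula.

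\paragraph{$\ATLS$.} The objective formula $\coal A^o\psi$ holds at $s$ if the members of $A$ have uniform strategies under which all paths from $s$ satisfy $\psi$. The subjective formula $\coal A^s\psi$, for $A\neq\emptyset$, requires the same strategies to succeed from every state of
\[
\Alt_A(s)=\{t: t\sim_a s\text{ for some }a\in A\}.
\]
To express these in $\SLKP$, unbind all agents, quantify and bind a strategy for each member of $A$, and assert $\A\psi$ or $\mathbf E_A\A\psi$, respectively. The result is closed, so $\ATLS$ has alternation depth at most one. ATL allows only the objectives $\X\varphi$ and $\varphi\U\varphi'$, and CL only $\X\varphi$.

\paragraph{Modalities.} A \emph{modality} is an expression $\mu=\coal A^\eta\psi$, where $\eta\in\{o,s\}$ and $\psi$ is an LTL formula whose atoms act as argument places. For a set $\mathcal M$ of modalities, $\ATLS[\mathcal M]$ is generated from atoms by Boolean connectives and by applying members of $\mathcal M$ to formulas. CL, ATL and $\ATLS$ are all of this form.

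The \emph{horizon} $d(\psi)$ is the least $d$ such that positions $0,\dots,d$ of an infinite word determine whether it satisfies $\psi$. It is $\infty$ if there is no such $d$. For example, $d(\X p)=1$ and $d(\F p)=\infty$.

\begin{definition}\label{def:heavy}
Fix for each agent $a$ a bound $m_a\in\{1,2,\dots,\infty\}$ on its number of actions. The \emph{slots} of $\coal A^\eta\psi$ are the pairs $(a,t)$ with $a\in A$ and $0\leq t<d(\psi)$. The \emph{size} of $(a,t)$ is $m_a$. A set of slots is \emph{heavy} if it contains three slots of size at least $2$, or two slots of sizes at least $2$ and at least $3$.
\begin{itemize}
\item An objective modality is \emph{heavy} if its slots with $t\geq1$ form a heavy set.
\item A subjective modality is \emph{heavy} if, for some $a\in A$, its slots other than $(a,0)$ form a heavy set.
\end{itemize}
All other modalities are \emph{light}.
\end{definition}

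\section{Complexity of Succinct Model Checking}

We first put the relevant complexity classes into a normal form from which all our succinct lower bounds start.

\subsection{Succinct Quantified Boolean Formulas}

Given $k\geq1$, let $Q_1,\dots,Q_k$ be alternating quantifiers with $Q_k=\exists$. Let $\mathcal Q_k$ be $\SigE{k}$ for odd $k$ and $\PiE{k}$ for even $k$.

Let $V=\{0,1\}^n$ be a set of propositional variables. Each has a \emph{level} in $\{1,\dots,k\}$, determined by its leading $\lceil\log_2k\rceil$ bits. The \emph{literal} $(v,b)$ says that $v$ has value $b$, and $b$ is its \emph{sign}. A \emph{code} is a bit string $c=(\ell_1,\ell_2,\ell_3,g)$ consisting of three literals and a string $g$ of auxiliary bits of some fixed length. Let $\Gamma(z,c)$ be a Boolean formula, where $z$ is a string of parameter bits. Call $c$ \emph{active} if $\Gamma(z,c)$ holds, and put
\[
\Phi_\Gamma(z)=Q_1\alpha_1\cdots Q_k\alpha_k\bigwedge_{c\text{ active}}(\ell_1\vee\ell_2\vee\ell_3),
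\]
where $\alpha_i$ ranges over assignments to the variables of level $i$. Part~(a) of the next lemma is the standard succinct form of the Cook--Levin theorem; compare~\cite{GLV,HKLV}.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item[(a)] If $L\in\mathcal Q_k$, one can compute from $w$ in polynomial time a formula $\Gamma$ without parameters such that $w\in L$ iff $\Phi_\Gamma$ is true. The same holds for $L\in\AEXP$, with $k$ polynomial in $|w|$.
\item[(b)] If $L\in\PT^{\SigE{k}}$, one can compute from $w$ in polynomial time formulas $\Gamma_0,\Gamma_1$ over the same parameters and codes such that
\[
w\in L\quad\text{iff}\quad\forall z\,\bigl(\Phi_{\Gamma_0}(z)\to\Phi_{\Gamma_1}(z)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write membership as $Q_1W_1\cdots Q_kW_k\,[M\text{ accepts }(w,W_1,\dots,W_k)]$, where the $W_i$ are exponentially long strings and $M$ is deterministic and runs in exponential time in $|w|$. The tableau of $M$ gives a 3-CNF. Put the bits of $W_i$ on level $i$ and the other tableau variables on level $k$. Variables have names of polynomial length. Whether a triple of literals is a clause can be decided from $w$ and their names by a circuit constructible in polynomial time. Let $\Gamma$ say that $g$ lists the gate values of this circuit and that its output is $1$. We may also leave some bits of the input unspecified, and they then become parameters of $\Gamma$.

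(b) Let a clocked polynomial-time machine decide $L$ with an oracle $O\in\mathcal Q_k$, making a number of queries that depends only on $|w|$. For a string $z$ of answers, run the machine with those answers, and define
\begin{align*}
B_0&=\{(w,z):\text{the run rejects, and every query answered ``yes'' is in }O\},\\
B_1&=\{(w,z):\text{some query answered ``no'' is in }O\}.
\end{align*}
Both languages are in $\mathcal Q_k$. A pair is in $B_0\setminus B_1$ exactly when all answers are correct and the run rejects. Hence $w\in L$ iff no $z$ has $(w,z)\in B_0\setminus B_1$. Apply (a) to $B_0$ and $B_1$ with $z$ unspecified, and pad names and auxiliary strings to common lengths.
\end{proof}

\subsection{Complexity Results}

Appendix~\ref{app} gives the Boolean encodings of the succinct systems constructed below.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] For every $k\geq1$, succinct model checking of $\SLKP$ sentences of alternation depth at most $k$ is $\PT^{\SigE{k}}$-complete. Hardness holds for a fixed $\SLK$ sentence without epistemic operators, on deterministic systems with one agent, two actions and perfect information.
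\item[(b)] On these systems, model checking $\SLK$ is $\AEXP$-complete, even without epistemic operators and with $\X$ as the only temporal operator.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(Membership)} For (b) this is~\cite[Theorem~1]{HMMT}. For (a), let $\varphi$ be the input sentence.

\emph{Cutting the sentence.} Call an occurrence $\beta$ of a quantified subformula \emph{principal} in either of two cases: it lies under no other strategy quantifier, or some closed subformula $\gamma$ containing or equal to $\beta$ lies strictly inside the nearest enclosing quantifier. In the first case let $\gamma=\varphi$. In both cases $\gamma$ can be evaluated under the empty assignment. Between $\gamma$ and $\beta$ there is no strategy quantifier. There is no binding either, since its variable would be free in $\gamma$. So $\beta$ is a sentence that need only be evaluated under the empty assignment. It can be replaced by a fresh atom that is true on the set of states where $\beta$ holds under this assignment.

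List the principal occurrences as $\beta_1,\dots,\beta_m$, inner ones first, and let $S_1,\dots,S_m$ be these sets. Obtain $\beta_i'$ from $\beta_i$ by replacing its maximal proper principal occurrences by their atoms. A closed proper subformula of $\beta_i$ has all its outermost quantifiers replaced. By the bound on chains, the quantifiers along any branch of $\beta_i'$ therefore form at most $k$ blocks of equal polarity, the first of which is positive.

\emph{Evaluating one piece.} We claim that, given sets interpreting the fresh atoms, the truth of $\beta_i'$ at a state $s$ can be decided in exponential time with $k$ blocks of choices, the first existential.

Unfold $\beta_i'$ at $s$ into a tree whose nodes are labelled by a state subformula and a state. A node for an epistemic operator or for $\E$ has a child for each maximal proper state subformula occurrence and each state of $S$. For the other operators, the children stay at the same state. The tree has at most $(|S|\,|\varphi|)^{O(|\varphi|)}$ nodes, which is exponential in the input size.

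Give each quantifier node its own variable, ranging over bit strings that may encode strategies. A string that does not encode an admissible strategy counts as a failed choice. The variables at the ancestors of a node determine the assignment at that node. For a node that is not a strategy quantifier, its value is then computable from the values of its children in exponential time, using LTL model checking~\cite{VW} in the case of $\E$.

All operators other than negation are monotone in their arguments. Hence the value of the root is monotone in the value of a positive node and antitone in that of a negative node. For a Boolean function $f$ of one argument,
\[
f(\exists\sigma\,h(\sigma))=
\begin{cases}
\exists\sigma\,f(h(\sigma))&\text{if $f$ is monotone},\\
\forall\sigma\,f(h(\sigma))&\text{if $f$ is antitone}.
\end{cases}
\]
Thus any outermost remaining quantifier can be moved in front of the tree. First move all quantifiers that belong to the first block of their branch, then those of the second block, and so on, always taking ancestors first. We obtain $k$ alternating blocks of exponential length, followed by a test computable in exponential time. This proves the claim.

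\emph{Combining the pieces.} We use a census argument in the manner of Hemachandra~\cite{Hem}. Given the model-checking instance and numbers $n_1,\dots,n_j$ in binary, consider the following query.
\begin{quote}
Are there $T_1,\dots,T_j\subseteq S$ with $|T_i|=n_i$ such that, for each $i\leq j$, the formula $\beta_i'$ holds throughout $T_i$ when the fresh atoms are interpreted by $T_1,\dots,T_{i-1}$?
\end{quote}
By the claim, and merging computations, this query is in $\SigE{k}$. Suppose that $n_i=|S_i|$ for all $i<j$. By induction on $i$, any witness has $T_i\subseteq S_i$, and hence $T_i=S_i$, for all $i<j$. So the answer is positive iff $n_j\leq|S_j|$. Binary search now finds $|S_1|,\dots,|S_m|$ in turn with polynomially many queries.

A last query uses these $m$ numbers and also asks that $\varphi$, with its outermost quantified subformulas replaced by their atoms, hold at every initial state. This formula has no strategy quantifiers and can be evaluated in exponential time. Hence the problem is in $\PT^{\SigE{k}}$.

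\medskip\noindent\textbf{(Hardness for (a))} Take $\Gamma_0,\Gamma_1$ from Lemma~\ref{lem:normal}(b). We construct a \emph{grid system} with one column for each literal and one row for each code.

Order the variables and codes lexicographically. Let $v_0,c_0$ be the first ones and $v^+,c^+$ denote successors. Each state stores a parameter $z$, and there is one initial state $\nm{start}$ for each $z$. All other states also store a \emph{side} $e\in\{0,1\}$. Neither $z$ nor $e$ ever changes, and we omit them from the notation. ``Active'' refers to $\Gamma_e(z,\cdot)$. Put
\[
\nm{next}(v)=\begin{cases}\nm{cl}_1(c_0)&v\text{ is last},\\ \nm{var}(v^+)&\text{otherwise},\end{cases}
\qquad
\nm{next}(c)=\begin{cases}\nm{win}_e&c\text{ is last},\\ \nm{cl}_1(c^+)&\text{otherwise}.\end{cases}
\]
When the agent $a$ plays $b\in\{0,1\}$, the successor is given by the following table. Here $\ell_1,\ell_2,\ell_3$ are the literals of $c$.
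\begin{center}
\begin{tabular}{|l|l|}
\hline
State & Successor\\
\hline
$\nm{start}$ & $\nm{var}(v_0)$, on side $e=b$\\
$\nm{var}(v)$ & $\nm{in}((v,1-b),c_0,0)$\\
$\nm{in}(\ell,c,h)$ & $\nm{cell}(\ell,c)$\\
$\nm{cell}(\ell,c)$ & $\nm{out}(\ell,c,b)$\\
$\nm{out}(\ell,c,0)$ & $\nm{in}(\ell,c^+,0)$; if $c$ is last, $\nm{next}(v)$ for the variable $v$ of $\ell$\\
$\nm{out}(\ell,c,1)$ & $\nm{next}(c)$\\
$\nm{cl}_1(c)$, $c$ inactive & $\nm{next}(c)$\\
$\nm{cl}_1(c)$, $c$ active & $\nm{in}(\ell_1,c,1)$ if $b=0$, and $\nm{cl}_2(c)$ if $b=1$\\
$\nm{cl}_2(c)$ & $\nm{in}(\ell_{2+b},c,1)$\\
$\nm{win}_e$ & $\nm{win}_e$\\
\hline
\end{tabular}
\end{center}
The last component of an $\nm{in}$- or $\nm{out}$-state is its \emph{direction}, recorded by the atom $\nm{dir}$. A cell does not record the direction from which it was entered. The atom $\nm{sign}$ records the sign of the stored literal, and $\nm{lev}_i$ holds exactly at the states $\nm{var}(v)$ with $v$ of level $i$. The atoms $\nm{in}$, $\nm{win}_0$ and $\nm{win}_1$ mark the states with those names. The agent observes everything.

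Call a play \emph{straight} if it leaves each cell in the direction in which it entered. A straight play first chooses a value at every $\nm{var}(v)$, each time traversing the entire column of the literal made false by this choice. It then selects a literal $\ell_j$ of every active code $c$ and crosses $\nm{cell}(\ell_j,c)$ in direction $1$. Finally, it reaches $\nm{win}_e$.

For every assignment $\alpha:V\to\{0,1\}$ we have the following.
\begin{quote}
$(*)$\quad The assignment $\alpha$ satisfies all active clauses of $\Gamma_e(z,\cdot)$ iff some memoryless strategy produces a straight play on side $e$ and chooses $\alpha(v)$ at every $\nm{var}(v)$.
\end{quote}
Indeed, such a strategy plays $0$ in all cells of false literals. For every active code, it plays $1$ in a cell of the selected literal. Since the strategy is memoryless, that literal is true. Conversely, given a satisfying $\alpha$, choose side $e$, select a true literal of every active code, and play $1$ at $\nm{cell}(\ell,c)$ exactly when $\ell$ is true. The resulting play is straight.

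Now let
\begin{align*}
\theta_k^e=Q_1x_1\cdots Q_kx_k\,(a,x_k)\Bigl(&\F\,\nm{win}_e\ \wedge\ \G\bigl(\nm{in}\to(\nm{dir}\leftrightarrow\X\X\,\nm{dir})\bigr)\\
&\wedge\bigwedge_{i<k}\G\bigl(\nm{lev}_i\to(\X\,\nm{sign}\leftrightarrow(a,x_i)\X\,\nm{sign})\bigr)\Bigr).
\end{align*}
The first two conjuncts say that the play of $x_k$ is straight and on side $e$. This play visits every $\nm{var}(v)$. The other conjuncts therefore say that $x_k$ agrees with $x_i$ at all variables of level $i<k$.

For $i<k$, the strategy $x_i$ matters only through the assignment $\alpha_i$ that it defines on level $i$ for the given $z$ and $e$, and every assignment arises in this way. By $(*)$, a suitable $x_k$ exists iff $\alpha_1,\dots,\alpha_{k-1}$ extend to a satisfying assignment. Hence $\theta_k^e$ holds at the initial state for $z$ iff $\Phi_{\Gamma_e}(z)$ is true. The system thus satisfies $\theta_k^0\to\theta_k^1$, with variables renamed apart, iff $w\in L$. This sentence depends only on $k$ and has alternation depth at most $k$.

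\medskip\noindent\textbf{(Hardness for (b))} The grid already gives $\AEXP$-hardness by Lemma~\ref{lem:normal}(a). To avoid $\F$ and $\G$, take $\Gamma$ from that lemma, with codes of length $m$, and use the following system.

The first $m$ actions spell out a code $c$, which is stored in the state. The state reached is labelled $\nm{active}$ iff $\Gamma(c)$ holds. The next two actions select $j\in\{1,2,3\}$ and lead to a state for $\ell_j$, whose sign and level are recorded by $\nm{sign}$ and $\nm{lev}_i$. Its unique successor is a state $\nm{var}(v)$ that stores only the variable of $\ell_j$. From there, action $b$ leads to a sink labelled $\nm{one}$ iff $b=1$. Consider
\[
Q_1x_1\cdots Q_kx_k\,\forall y\,(a,y)\X^m\Bigl(\nm{active}\to(a,x_k)\X\X\bigwedge_{i\leq k}\bigl(\nm{lev}_i\to(\nm{sign}\leftrightarrow(a,x_i)\X\X\,\nm{one})\bigr)\Bigr).
\]
Each $x_i$ defines an assignment on level $i$. In addition, and at different states, $x_k$ selects a literal of every code. As $y$ varies, every code is reached. So the sentence holds iff $\Phi_\Gamma$ is true.
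\end{proof}

By (a), no fixed sentence is $\AEXP$-hard unless $\AEXP$ collapses to a level of the exponential hierarchy. The sentence in (b) must therefore be allowed to vary.

With hidden information, straightness can be enforced by the system, and reachability becomes the only objective needed.

\begin{theorem}\label{th:hidden}
For $k\geq1$, let $\rho_k^e=Q_1x_1\cdots Q_kx_k\,(a_1,x_1)\cdots(a_k,x_k)\,\F\,\nm{win}_e$.
\begin{enumerate}
\item[(a)] The sentence $\rho_k^0\to\rho_k^1$ is $\PT^{\SigE{k}}$-complete on deterministic succinct systems with $k$ agents, two actions each, and one hidden variable.
\item[(b)] Under either semantics, the ATL formula $\coal a\F p\to\coal a\F q$ is $\PNEXP$-complete on such systems with one agent. A fixed $\ATLS$ formula is $\PNEXP$-complete on such systems with one agent and no hidden variable.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(Membership)} Apply Theorem~\ref{th:main}.

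\medskip\noindent\textbf{(Hardness)} Add to the grid system a variable $h$ hidden from all agents. In a cell it stores the direction of entry, and elsewhere it is $0$. An action different from $h$ in a cell leads to a new sink $\nm{lose}$. At $\nm{var)}$-states of level $i$ the system uses the action of $a_i$, and at all other states it uses that of $a_k$. We call this the \emph{hidden grid}.

A profile of uniform strategies combines into a memoryless strategy of the original grid. The profile reaches $\nm{win}_e$ iff that strategy has a straight play on side $e$. For $i<k$, agent $a_i$ controls exactly the assignment on level $i$, and $a_k$ controls everything else. By $(*)$, $\rho_k^e$ holds at the initial state for $z$ iff $\Phi_{\Gamma_e}(z)$ is true. This proves (a).

For $k=1$, the sentence $\rho_1^e$ is $\coal{a_1}\F\,\nm{win}_e$. Each initial state is alone in its observation class, so the two semantics agree there. Finally, $\theta_1^e$ is equivalent on the original grid to the $\ATLS$ formula $\coal a\bigl(\F\,\nm{win}_e\wedge\G(\nm{in}\to(\nm{dir}\leftrightarrow\X\X\,\nm{dir}))\bigr)$.
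\end{proof}

The hidden variable cannot be removed for ATL unless $\PNEXP=\mathrm{EXP}$. Under perfect information, the usual fixpoint algorithm on the expanded system runs in exponential time (cf.~\cite{HLW}).

We next classify all modalities. The lower bounds use two familiar ways of checking a CNF. In each, a \emph{test} sends queries to several \emph{respondents}, each of which answers by a function of its own query.
\begin{itemize}
\item \emph{Scheme I}, for $k=1$. There are three respondents with Boolean answers. The tests are the codes $c$, and respondent $j$ receives the variable of $\ell_j$. A test fails if its three variables coincide and the answers are not all equal, or if $c$ is active and the answers falsify all three literals. We call the first respondent the \emph{variable respondent}.
\item \emph{Scheme II}, for any $k$. There is a \emph{clause respondent} with answers in $\{1,2,3\}$, and a Boolean \emph{variable respondent} for each level. A test is a pair $(c,j)$ with $j\in\{1,2,3\}$. The clause respondent receives $c$. The variable of $\ell_j$ goes to the respondent for its level, and the others receive a blank. The test fails if $c$ is active, the clause respondent answers $j$, and the answer for the variable falsifies $\ell_j$.
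\end{itemize}

\begin{lemma}\label{lem:tests}
In either scheme, suppose that the variable respondents answer according to an assignment $\alpha$. The other respondents can pass all tests iff $\alpha$ satisfies all active clauses.
\end{lemma}

\begin{proof}
In Scheme I, the tests with three equal variables force all respondents to use $\alpha$, and the tests then check the active clauses. In Scheme II, the three tests for an active code are passed iff the clause respondent names a true literal.
\end{proof}

\begin{theorem}\label{th:dichotomy}
Fix bounds $m_a$ on the numbers of actions, and let $\mathcal M$ be any set of modalities. If all members of $\mathcal M$ are light, succinct model checking of $\ATLS[\mathcal M]$ is in $\PSPACE$. Otherwise it is $\PNEXP$-complete. Moreover, for every heavy $\mu$ and disjoint tuples $\bar p,\bar q$ of distinct atoms, $\mu(\bar p)$ is $\NEXP$-complete and $\mu(\bar p)\to\mu(\bar q)$ is $\PNEXP$-complete.
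\end{theorem}

\begin{proof}
\textbf{(Membership)} The $\PNEXP$ bound is Theorem~\ref{th:main} for $k=1$. For $\mu(\bar p)$, guess a strategy profile for each initial state and check it in exponential time.

Suppose that all modalities are light. Lowering the bounds preserves lightness, so we may take $m_a=|\mathit{Act}_a|$. Reachability of states is decidable in polynomial space. By recursion on the formula, it suffices to evaluate a light modality $\coal A^\eta\psi$ at a state $s$ in polynomial space, given subroutines for its arguments.

If every member of $A$ has one action, we check $\A\psi$ at $s$ or throughout $\Alt_A(s)$. Exploring the product with a B\"uchi automaton on the fly~\cite{VW} takes polynomial space.

Otherwise lightness implies $d=d(\psi)\leq3$, and we can find $d$ in polynomial space by LTL satisfiability tests. A \emph{losing history} is a sequence $s_0\delta_0s_1\cdots\delta_{d-1}s_d$ of transitions, with legal joint actions $\delta_t$, along which the values of the arguments falsify $\psi$. We require $s_0=s$ in the objective case and $s_0\in\Alt_A(s)$ in the subjective case. A history that agrees with a strategy profile extends to a path that agrees with it. Hence the profile $(\sigma_a)_{a\in A}$ succeeds iff, for every losing history, it satisfies
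\begin{equation}\label{eq:clause}
\bigvee_{a\in A,\ t<d}\sigma_a(\obs_a(s_t))\neq\delta_t(a).
\end{equation}
Here $\sigma_a(o)$ is an unknown that ranges over the actions legal at observation $o$. There is one disjunct for each slot.

Try all values of the unknowns $\sigma_a(\obs_a(s))$, $a\in A$, in turn. Substitute these values, and those of unknowns with only one possible value, into~\eqref{eq:clause}. In the objective case this removes all slots $(a,0)$. In the subjective case $s_0\sim_a s$ for some $a\in A$, and it removes that slot $(a,0)$. By lightness, every remaining clause is empty, concerns one unknown, or concerns two unknowns with two possible values each.

An empty clause rules out the current trial. Unknowns with more than two values occur only in unary clauses and can be checked separately. What remains is a 2-SAT instance whose unknowns have names of polynomial length and whose clauses can be recognised in polynomial space. It is unsatisfiable iff some literal and its negation are mutually reachable in the implication graph. By Savitch's theorem, this can be decided in polynomial space.

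\medskip\noindent\textbf{(Hardness)} Let $\mu=\coal A^\eta\psi$ be heavy. Definition~\ref{def:heavy} supplies distinct slots of sufficient size for the respondents of Scheme I, or for those of Scheme II with $k=1$. If $\eta=o$, none of these slots has time $0$. If $\eta=s$, there is $a^*\in A$ such that none is $(a^*,0)$.

Let $D$ be one more than the largest time of a chosen slot. Then $D\leq d(\psi)$, so positions $0,\dots,D-1$ do not determine $\psi$. Since LTL properties are $\omega$-regular, there are a word $u$ of length $D$ and ultimately periodic words $\xi^+,\xi^-$ with
\[
u\xi^+\models\psi,\qquad u\xi^-\not\models\psi.
\]
Take $\Gamma_0,\Gamma_1$ from Lemma~\ref{lem:normal}(b) for $k=1$. They have the same tests and queries, and differ only in which answers pass. We build a system with agent set $A$ as follows.
\begin{itemize}
\item A state stores $z$, a clock, a test, the answers given so far, and a query register for each agent. The clock starts at $0$ and eventually cycles among finitely many values that are at least $D$, keeping track of the position in $\xi^+$ and $\xi^-$.
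\item Agent $a$ observes only $z$, the clock and its own register. If $(a,t)$ is a chosen slot, then at time $t$ the register holds the query for that respondent, and the action of $a$ is recorded as the answer. At other times the register is blank and the action is ignored.
\item An agent has three actions if it hosts the clause respondent, two if it hosts only Boolean respondents, and one otherwise. In a Boolean slot, a third action is read as the answer $1$.
\item At times below $D$, both $\bar p$ and $\bar q$ follow $u$. Afterwards, $\bar p$ follows $\xi^+$ if the answers pass the test for $\Gamma_0(z,\cdot)$, and $\xi^-$ otherwise. The atoms $\bar q$ behave in the same way for $\Gamma_1(z,\cdot)$.
\item If $\eta=o$, there is one initial state for each $z$, and the first transition chooses the test nondeterministically. If $\eta=s$, there is one initial state for each $z$ and each test.
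\end{itemize}
In the subjective case, $a^*$ initially observes only $z$ and the clock, both of which all agents observe. So for an initial state $s$, the set $\Alt_A(s)$ consists of the initial states with the same $z$.

In both cases, the coalition must therefore pass every test. For fixed $z$, its uniform strategies induce arbitrary and independent answer functions for the respondents, because the clock separates the slots of each agent. By Lemma~\ref{lem:tests}, $\mu(\bar p)$ holds at an initial state with parameter $z$ iff $\Phi_{\Gamma_0}(z)$ is true. Likewise, $\mu(\bar q)$ holds there iff $\Phi_{\Gamma_1}(z)$ is true. This proves that the implication is $\PNEXP$-hard. Using Lemma~\ref{lem:normal}(a) instead shows that $\mu(\bar p)$ is $\NEXP$-hard.
\end{proof}

For example, subjective CL is in $\PSPACE$ for two agents with any number of actions, and for three agents with two actions each. It is $\PNEXP$-complete for three agents with three actions each, and for four agents with two actions each. For a single agent with two actions, $\coal a^o\X\X\X p$ is in $\PSPACE$, whereas $\coal a^o\X\X\X\X p$ is $\NEXP$-complete.

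We now allow alternating quantifiers and place no bound on the numbers of actions. The \emph{reduced prefix} of a one-goal sentence with prefix $\wp$ and objective $\psi$ depends on $d=d(\psi)$.
\begin{itemize}
\item If $d=\infty$, it is $\wp$.
\item If $2\leq d<\infty$, delete the last block of $\wp$ if it is universal. If $d=2$ and the last remaining block is a single quantifier, also delete that quantifier and the universal block before it, if there is one.
\item If $d\leq1$, it is empty.
\end{itemize}

\begin{theorem}\label{th:onegoal}
Let $\theta$ be a fixed one-goal sentence whose reduced prefix has $j$ blocks. If $j=0$, succinct model checking of $\theta$ is in $\PSPACE$. If $j\geq1$, it is $\SigE{j}$-complete when the reduced prefix begins with $\exists$, and $\PiE{j}$-complete when it begins with $\forall$.
\end{theorem}

\begin{proof}
\textbf{(Membership)} We may treat the initial states $s$ separately and merge the computations. Choose the strategies of the reduced prefix block by block. It suffices to evaluate the rest of $\theta$ in polynomial space, given access to these strategies.

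If $d=\infty$, the rest is an on-the-fly LTL check. If $d\leq1$, only the actions at $s$ matter. Every legal action extends to a uniform strategy, so we can quantify over actions instead of strategies.

Let $2\leq d<\infty$, and consider the losing histories from $s$ that agree with the chosen strategies. An agent is \emph{consistent} on a family of histories if it takes equal actions at equal observations throughout the family. This holds exactly when one uniform strategy agrees with the whole family. If the deleted part is a universal block, possibly empty, then the rest of $\theta$ fails iff the agents of that block are consistent on some losing history. We can enumerate the histories in polynomial space.

It remains to treat $d=2$ with deleted part $\forall Y\,\exists x\,\forall Z$, where $x$ is bound to $a$ and the blocks $Y,Z$ may be empty. Fix the strategies for $Y$. Call a losing history \emph{usable} if it also agrees with them and the agents of $Z$ are consistent on it. Agent $a$ succeeds iff it can avoid all usable histories. Once its first action is fixed, its choices at the different observations at time $1$ are independent. So it fails iff the following holds.
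\begin{quote}
For each legal first action $b$ there is an observation $o$ such that, for each action $b'$ legal at $o$ (only $b'=b$ if $o=\obs_a(s)$), some usable history has $a$ playing $b$, then observing $o$ and playing $b'$.
\end{quote}
Failure is thus witnessed by a family of at most $|\mathit{Act}_a|^2$ histories. Some choice of strategies for $Y$ causes failure iff there is such a family on which the agents of $Y$ are consistent. These families can be enumerated in polynomial space.

\medskip\noindent\textbf{(Hardness)} Suppose first that the reduced prefix ends with $\exists$. We must show $\mathcal Q_j$-hardness. Take $\Gamma$ from Lemma~\ref{lem:normal}(a) for $k=j$, and choose an agent $\hat a_i$ from the $i$th block for each $i\leq j$. Agents that receive no role below have a single action.

If $d$ is finite, use the objective construction of Theorem~\ref{th:dichotomy} with Scheme II. The variable respondent for level $i$ occupies $(\hat a_i,1)$. If $d\geq3$, the clause respondent occupies $(\hat a_j,2)$. If $d=2$, it occupies $(a,1)$, where $a$ is the deleted existential agent if there is one, and a second agent of block $j$ otherwise. In each case its answer function is chosen existentially, in block $j$ or later. By Lemma~\ref{lem:tests}, $\theta$ holds iff $\Phi_\Gamma$ is true.

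If $d=\infty$, consider the residuals $\{\xi:u\xi\models\psi\}$ of finite words $u$. There are finitely many, as $\psi$ is $\omega$-regular. Arbitrarily long words have a residual that is neither empty nor universal, and so do all their prefixes. Two such prefixes $u$ and $uu'$, with $u'$ nonempty, share a residual. Hence there are ultimately periodic $\xi^+,\xi^-$ such that
\[
u(u')^i\xi^+\models\psi\quad\text{and}\quad u(u')^i\xi^-\not\models\psi\qquad\text{for all }i\geq0.
\]
Take the hidden grid for $\Gamma_0=\Gamma_1=\Gamma$ with agents $\hat a_1,\dots,\hat a_j$. Each of its plays reaches a sink. Add a hidden finite-state component that controls the atoms of $\psi$. It outputs $u$ and then copies of $u'$, until the grid is in a sink at the end of a copy. It then outputs $\xi^-$ if the sink is $\nm{lose}$, and $\xi^+$ otherwise. The objective $\psi$ now holds iff the grid is won. By the proof of Theorem~\ref{th:hidden}, $\theta$ holds iff $\Phi_\Gamma$ is true.

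The reduced prefix can end with $\forall$ only if $d=\infty$. In that case apply the last construction to the dual prefix and $\neg\psi$. The system is deterministic, has one initial state, and has only agents bound by $\theta$. On it, the dual sentence is equivalent to $\neg\theta$. Thus $\theta$ is hard for the class complementary to $\mathcal Q_j$, as required.
\end{proof}

The criterion of Definition~\ref{def:heavy} also settles subjective CL over explicit systems.

\begin{theorem}\label{th:explicit}
Fix bounds on the numbers of actions, and let $\mathcal M$ be a set of modalities of the form $\coal A^s\X p$. Explicit model checking of $\ATLS[\mathcal M]$ is in $\PT$ if all members of $\mathcal M$ are light, and is $\Delta^{\mathrm P}_2$-complete otherwise. In particular, subjective CL is $\Delta^{\mathrm P}_2$-complete, already for three agents.
\end{theorem}

\begin{proof}
\textbf{(Membership)} Label the states with subformulas bottom-up. Each strategic subformula needs one NP query per state, which gives the known $\Delta^{\mathrm P}_2$ bound~\cite{JD}. For a light modality, the procedure of Theorem~\ref{th:dichotomy} takes polynomial time instead, since all legal joint actions and all histories of length one are listed in the input.

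\medskip\noindent\textbf{(Hardness)} Let $\Psi$ be a 3-CNF over $y_1,\dots,y_n$. Let $(b_1,\dots,b_n)$ be its lexicographically greatest model, or the zero vector if it has no model. Given $\Psi$ and an index $r$, deciding whether $b_r=1$ is $\Delta^{\mathrm P}_2$-complete~\cite{Kre}. (Variables introduced by conversion to 3-CNF are placed last.) Observe that
\begin{equation}\label{eq:lex}
b_i=1\quad\text{iff}\quad\Psi\text{ has a model with }y_i=1\text{ and with }y_j=1\text{ whenever }j<i\text{ and }b_j=1.
\end{equation}
Indeed, by maximality such a model agrees with $b$ on the first $i-1$ variables, and it then forces $b_i=1$. The converse is witnessed by $b$ itself.

Let $\coal A^s\X p$ be heavy. There is $a^*\in A$ such that other members of $A$ can act as the respondents of Scheme I, or of Scheme II with $k=1$. All remaining agents have one action. Take as codes the triples of literals over $y_1,\dots,y_n$, with the clauses of $\Psi$ as active codes. There are polynomially many tests.

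The system has two sinks, $\nm{good}$ and $\nm{bad}$, and stages $1,\dots,r$. Stage $i$ has a state $(i,\tau)$ for each test $\tau$ and a state $(i,j)$ for each $j\leq i$. All stage states are initial. Each agent observes the stage or the sink, and each respondent also observes its query.
\begin{itemize}
\item From $(i,\tau)$ the system moves to $\nm{good}$ if the answers pass $\tau$, and to $\nm{bad}$ otherwise.
\item At $(i,j)$ the variable respondent receives $y_j$ and the others receive a blank. The answer $1$ leads to $\nm{good}$. The answer $0$ leads to $\nm{bad}$ if $j=i$, and to $(j,j)$ if $j<i$.
\end{itemize}
Since $a^*$ sees only the stage, $\Alt_A(s)$ is the whole stage of $s$. Define
\[
\varphi_0=\bot,\qquad\varphi_{h+1}=\coal A^s\X\bigl(\nm{good}\vee(\neg\nm{bad}\wedge\neg\varphi_h)\bigr).
\]
We show by induction on $i$ that, for all $h\geq i$, the formula $\varphi_h$ holds at a state of stage $i$ iff $b_i=1$. The operand of $\X$ in $\varphi_h$ is true at $\nm{good}$ and false at $\nm{bad}$. By induction, it is true at $(j,j)$ for $j<i$ iff $b_j=0$. The coalition must therefore pass all tests, answer $1$ to $y_i$, and answer $1$ to each earlier $y_j$ with $b_j=1$. By Lemma~\ref{lem:tests} and~\eqref{eq:lex}, it can do so iff $b_i=1$.

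Label stage $r$ with $\nm{last}$. The system satisfies $\nm{last}\to\varphi_r$ iff $b_r=1$, and both system and formula have polynomial size.
\end{proof}

\section{Related Work and Discussion}

The closest work is~\cite{HMMT}, whose logics and models we adopt. Theorem~\ref{th:main} strengthens its $\AEXP$ lower bounds (Theorems~1 and~3 there) and refines them to every alternation depth. Theorems~\ref{th:hidden} and~\ref{th:dichotomy} strengthen its $\PNEXP$ lower bounds (Theorems~4 and~5 there). That paper simulates successive oracle calls by nesting strategic operators. In Lemma~\ref{lem:normal}(b), the initial states enumerate all answer sequences, so no nesting is needed.

Multiple initial states are not essential in Theorems~\ref{th:main} and~\ref{th:hidden}. An agent can first spell out $z$ through fully observed states, and a closed sentence can then assert that no $\nm{start}$-state violating the original sentence is reachable. This keeps the formula fixed and does not increase its alternation depth.

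Several ingredients have precedents. Gottlob, Leone and Veith~\cite{GLV} showed how succinct inputs lift logical problems to the weak exponential hierarchy. Its intermediate levels are studied in detail by Malizia~\cite{Mal}, and the census argument is due to Hemachandra~\cite{Hem}. For quantified CTL over explicit structures, Laroussinie and Markey~\cite{LM} proved an analogue of Theorem~\ref{th:main}(a): the program complexity with $k$ nested quantifier blocks is $\Delta^{\mathrm P}_{k+1}[O(\log n)]$. Our grid adapts the idea of paths avoiding forbidden pairs~\cite{GMO}. Jamroga and Knapik~\cite{JK} showed that, for explicit systems, almost full observability does not make verification easier.

The threshold in Theorem~\ref{th:dichotomy} rests on that between 2-SAT and 3-SAT. Fung and Tan~\cite{FT} lifted the latter to dependency quantified Boolean formulas, which are $\PSPACE$-complete with two existential variables and $\NEXP$-complete with three. The redundancy of a final universal block, used in Theorem~\ref{th:onegoal}, was observed for alternating dependency formulas by Hannula et al.~\cite{HKLV}. For subjective one-step ability over explicit systems, Bulling and Jamroga~\cite{BJ} obtained a polynomial algorithm for coalitions of two agents and NP-hardness for larger ones. The recursive formula in Theorem~\ref{th:explicit} follows the method of Jamroga and Dix~\cite{JD}, also used in~\cite{HMMT}.

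The conclusion of~\cite{HMMT} asks whether ATL and $\ATLS$ also have equal complexity in concrete input languages such as ISPL, the language of MCMAS. The grid systems need only Boolean variables, sets of observed variables, an initial condition and deterministic assignments. They can be written in ISPL by giving each environment variable two complementary guarded assignments. Our upper bound uses only that the system can be expanded in exponential time. Under uniform memoryless strategies, ATL and $\ATLS$ are therefore both $\PNEXP$-complete over ISPL programs.

\section{Conclusion}

The complexity of succinct model checking for memoryless strategy logic is governed by quantifier alternation. Depth $k$ gives exactly $\PT^{\SigE{k}}$, and fixing the sentence, using one agent and revealing the whole state does not lower the worst case. For $\ATLS$ modalities and one-goal sentences, the quantifier prefix, the horizon and the available actions determine the complexity by explicit rules.

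Our classifications do not cover every individual $\SLKP$ sentence. Outside the one-goal fragment, Theorem~\ref{th:main} is tight for each depth, but a particular sentence may be easier. Theorems~\ref{th:dichotomy} and~\ref{th:onegoal} also allow hidden information. Under perfect information, Theorem~\ref{th:hidden} exhibits a hard objective, while the ATL objectives are in EXP. We leave the classification of all objectives in that setting open.

\appendix
\section{Succinct representations of the hardness gadgets}\label{app}

In all constructions every action is always legal. Fields that a state does not use are set to zero, so each state described in Section~5 is exactly one valuation.

\paragraph{The grid.} Use one phase variable for each of
\[
\nm{start},\ \nm{var},\ \nm{in},\ \nm{cell},\ \nm{out},\ \nm{cl}_1,\ \nm{cl}_2,\ \nm{win}_0,\ \nm{win}_1,
\]
together with fields $z,e,v,\nm{sign},c,\nm{dir}$ and $\nm{lev}_1,\dots,\nm{lev}_k$. The initial condition sets $\nm{start}$, leaves $z$ free and clears everything else.

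The transition table splits into a constant number of disjoint cases. Their guards combine phase variables, $e$, $\nm{dir}$, the action bit, tests that $v$ or $c$ consists of ones, and the formula $(\neg e\wedge\Gamma_0)\vee(e\wedge\Gamma_1)$. In each case, each new bit is one of the following:
\begin{itemize}
\item a constant, an old bit, or the action bit or its negation;
\item a bit of $\ell_2$ or $\ell_3$, selected by the action bit;
\item a bit of an incremented counter, such as $v_i\oplus\bigwedge_{j>i}v_j$;
\item a test of the level of the new value of $v$.
\end{itemize}
For a state variable $y$, let $f_y$ be the disjunction over all cases of the guard conjoined with the new value of $y$. Then $\bigwedge_y(y'\leftrightarrow f_y)$ is a deterministic, total transition formula of polynomial size.

For the hidden grid, add the phase $\nm{lose}$ and the assignment $h'\leftrightarrow(\nm{in}\wedge\nm{dir})$, and split the case for cells according to whether the action bit equals $h$. Writing $\nm{act}_i$ for ``$a_i$ plays $1$'', the action bit becomes
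\[
(\neg\nm{var}\wedge\nm{act}_k)\vee\bigvee_{i\leq k}(\nm{lev}_i\wedge\nm{act}_i).
\]
The label component in Theorem~\ref{th:onegoal} has constant size.

\paragraph{The system for Theorem~\ref{th:main}(b).} Use a one-hot step counter and a field for $c$, whose $i$th bit is set at step $i$. The atom $\nm{active}$ is assigned by substituting the new bits of $c$ into $\Gamma$. The remaining steps copy or clear fields, or test the level of a variable.

\paragraph{The test systems.} For a fixed objective, the clock has constantly many values. A query is a substring of the test, selected according to the clock, the index $j$ and the level bits. A verdict is a Boolean combination of $\Gamma_e(z,c)$, equality tests between substrings of the test, and the recorded answers. Registers and labels are therefore given by formulas of polynomial size. In the objective case, the first transition leaves the new test unconstrained apart from $j\in\{1,2,3\}$. In the subjective case the initial condition does so. All other transitions preserve the test and are deterministic.

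\end{document}
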